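\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{qtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{{\omega_1}}
\newcommand{\acal}{\mathcal A}
\newcommand{\bcal}{\mathcal B}
\newcommand{\gcal}{\mathcal G}
\newcommand{\scal}{\mathcal S}
\newcommand{\tcal}{\mathcal T}
\newcommand{\TT}{\mathbb T}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\nonN}{\operatorname{non}(\mathcal N)}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\kb}{{k\text{-bdd}}}
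\newcommand{\negrel}{\oo\nrightarrow^*[(\oo;\oo)]_\kb}
\newcommand{\negsmall}{\oo\nrightarrow^*[(\omega;\oo)]_\kb}
\newcommand{\posrel}{\oo\rightarrow^*(\oo)^2_\kb}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\force}{\Vdash}

\begin{document}

\title{Indestructible colourings and non-meagre sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that CH gives, for each $2\le k<\omega$, a $k$-bounded colouring of
$[\oo]^2$ which establishes $\negrel$ in every c.c.c.\ extension. This answers
a question of Abraham, Cummings and Smyth.

Assuming GCH, Soukup found a $k$-bounded colouring which one c.c.c.\ poset makes
indestructible in this sense, while another splits $\oo$ into countably many
rainbow sets. We obtain such a colouring from $\nonM=\oo$, with no assumption on
cardinal arithmetic. If the colouring is also to establish $\negsmall$, as
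Soukup's does, then this hypothesis is necessary as well.

We also show that $\posrel$ is consistent with $\mathfrak d=\covN=\oo$ and with
$\mathfrak d=\nonN=\oo$. So, even without the additional requirement,
$\nonM=\oo$ is the weakest sufficient hypothesis in Cicho\'n's diagram.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $2\le k<\omega$. A colouring $f$ of $[\oo]^2$ is
\emph{$k$-bounded} if it takes no value more than $k$ times. A set $X$ is
\emph{$f$-rainbow} if $f$ is one-to-one on $[X]^2$. We put
$[A;B]=\{\{\alpha,\beta\}:\alpha\in A,\ \beta\in B,\ \alpha<\beta\}$ and use the
arrow notation of \cite{So}:
\begin{itemize}
\item $\posrel$ says that every $k$-bounded colouring of $[\oo]^2$ has an
uncountable rainbow set;
\item $\oo\rightarrow^*[(\alpha;\oo)]_\kb$ says that for every such colouring
there are $A,B\subseteq\oo$, of order types $\alpha$ and $\oo$, such that no
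colour occurs $k$ times on $[A;B]$.
\end{itemize}
A counterexample \emph{establishes} the negative relation. It does so
\emph{c.c.c.-indestructibly} if it remains a counterexample in every c.c.c.\
extension. A colouring which establishes $\negrel$ has no uncountable rainbow
set.

Galvin observed that $\posrel$ fails under CH, and Todor\v cevi\'c \cite{To}
proved that it is consistent; it follows from PFA. Abraham, Cummings and Smyth
\cite{ACS} forced a $2$-bounded colouring to which no c.c.c.\ poset adds an
uncountable rainbow set. From CH and a Suslin tree they constructed another
counterexample, which does acquire such a set in a c.c.c.\ extension. Cruz Chapital
\cite{Cr} obtained a colouring of the second kind from a capturing axiom.
Soukup showed that one colouring can behave in both ways. Let us call a
$k$-bounded colouring $f$ of $[\oo]^2$ \emph{ambivalent} if there are c.c.c.\
posets $P$ and $Q$ such that
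\[
V^P\models\text{``$f$ c.c.c.-indestructibly establishes $\negrel$''}
\]
and
\[
V^Q\models\text{``$\oo$ is a union of countably many $f$-rainbow sets''}.
\]

\begin{qtheorem}[{\cite[Theorem 1.1]{So}}]
Under GCH there is an ambivalent $k$-bounded colouring for every $k$.
\end{qtheorem}

The colouring constructed in \cite{So} also establishes $\negsmall$. The proof
uses CH to build the colouring and to check chain conditions, and it uses
$2^\oo=\omega_2$ to build $P$. We determine exactly what is needed. As usual,
$\nonM$ is the least size of a non-meagre set of reals.

\begin{theorem}\label{tm:main}
For each $k$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\nonM=\oo$;
\item $\negsmall$;
\item some ambivalent $k$-bounded colouring establishes $\negsmall$.
\end{enumerate}
\end{theorem}

Ambivalent colourings also exist under the stick principle, and after adding
one Cohen real to an arbitrary model (Corollary \ref{cor:cohen}).

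CH fails in the model where Abraham, Cummings and Smyth found their
indestructible colouring, and they asked whether such a colouring is compatible
with CH (see \cite[Section 2]{JZ}). Jakob and Zhang recently gave a partial
answer.

\begin{qtheorem}[{\cite[Theorem 2.4]{JZ}}]
Under CH there is a $2$-bounded colouring of $[\oo]^2$ such that no c.c.c.\
poset partitions $\oo$ into countably many rainbow sets.
\end{qtheorem}

We answer the question in full: CH outright implies that an indestructible
colouring exists.

\begin{theorem}\label{tm:ch}
Assume CH. Then for each $k$
\begin{enumerate}[(a)]
\item there is a $k$-bounded colouring which c.c.c.-indestructibly establishes
$\negrel$;
\item there is an ambivalent $k$-bounded colouring for which $P$ and $Q$ have
size $\oo$.
\end{enumerate}
\end{theorem}

In (a), CH cannot be weakened to $\nonM=\oo$; see Remark \ref{rm:gz}.

Finally, we drop the requirement $\negsmall$ and ask whether another cardinal of
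Cicho\'n's diagram could then replace $\nonM$.

\begin{theorem}\label{tm:sharp}
If ZFC is consistent, then the statement ``$\posrel$ for all $k$'' is consistent
with $\mathfrak d=\covN=\oo$, and also with $\mathfrak d=\nonN=\oo$.
\end{theorem}

There are no ambivalent colourings in these models. Hence, for a cardinal
$\mathfrak x$ of Cicho\'n's diagram, $\mathfrak x=\oo$ provably yields an
ambivalent colouring if and only if $\mathfrak x$ is $\nonM$,
$\operatorname{cof}(\mathcal M)$ or $\operatorname{cof}(\mathcal N)$.

For sets of ordinals, $a<b$ means that each element of $a$ is below each element
of $b$. If $|a|=n$, then $a(0)<\dots<a(n-1)$ are the elements of $a$, and
$a[d]=\{a(l):l\in d\}$ for $d\subseteq n$. We write $X\subseteq^*Y$ if
$X\setminus Y$ is countable. For each $\beta<\oo$ we fix an injection
$e_\beta:\beta+1\to\omega$.

\section{On a problem of Abraham, Cummings and Smyth}

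\begin{definition}
A \emph{matching} is a family of pairwise disjoint $k$-element sets. A
\emph{system} is a sequence $\vec M=\seq{M_\beta:\beta<\oo}$ of matchings with
$M_\beta\subseteq[\beta]^k$. The \emph{colouring of $\vec M$} is defined, for
$\xi<\beta$, by
\[
f(\xi,\beta)=\begin{cases}
\seq{d,\beta}&\text{if }\xi\in d\in M_\beta,\\
\seq{\{\xi\},\beta}&\text{if }\xi\notin\bigcup M_\beta.
\end{cases}
\]
\end{definition}

This colouring is $k$-bounded, and its colours can be coded by countable
ordinals. It establishes $\negrel$ iff for all uncountable $A,B\subseteq\oo$
there is $\beta\in B$ such that $A$ includes a member of $M_\beta$.

As in \cite[Section 2]{JZ}, we capture a name for an uncountable set by finite
sets attached to a maximal antichain. The difficulty is that one matching must
serve all these finite sets, for countably many names at once. We overcome it by
using sets of different sizes for different names. Szentmikl\'ossy's
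indestructible S-space \cite{Sz} is a precedent for working with large finite
blocks.

\begin{lemma}\label{lm:hall}
For $n<\omega$ let $\bcal_n$ be a family of pairwise disjoint sets of size
$k2^{n+1}$, and let $\bcal=\bigcup_n\bcal_n$. Then there is a matching
$M\subseteq[\bigcup\bcal]^k$ such that every member of $\bcal$ includes a member
of $M$.
\end{lemma}

\begin{proof}
Let each $a\in\bcal_n$ give weight $2^{-n-1}$ to each of its points. Then every
member of $\bcal$ gives away total weight $k$, and every point receives at most
$1$. So any $r$ members of $\bcal$ cover at least $kr$ points. Thus the family
which lists each member of $\bcal$ exactly $k$ times satisfies Hall's condition.
It consists of finite sets, so it has a system of distinct representatives by
\cite{Ha}. For each $a\in\bcal$ put the set of its $k$ representatives into $M$.
\end{proof}

\begin{theorem}\label{tm:tight}
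Under CH there is a system $\vec M$ such that, in every c.c.c.\ extension, every
uncountable $A\subseteq\oo$ includes a member of $M_\beta$ for all but countably
many $\beta$.
\end{theorem}

\begin{proof}
Consider all sequences $\seq{\bcal_n:n<\omega}$ in which $\bcal_n$ is a countable
family of pairwise disjoint subsets of $\oo$ of size $k2^{n+1}$. By CH we can
list them as $\seq{\bcal^\alpha_n:n<\omega}$, $\alpha<\oo$. Put
\[
I_\beta=\{\alpha<\beta:\textstyle\bigcup\bcal^\alpha_n\subseteq\beta
\text{ for all }n\}.
\]
Since $e_\beta$ is one-to-one, Lemma \ref{lm:hall} gives a matching
$M_\beta\subseteq[\beta]^k$ such that, for every $\alpha\in I_\beta$, each member
of $\bcal^\alpha_{e_\beta(\alpha)}$ includes a member of $M_\beta$.

Let $R$ be c.c.c., and let $r\in R$ force that $\dot A\subseteq\oo$ is
uncountable. For each $n$ consider the pairs $\seq{s,a}$ such that $s\le r$,
$|a|=k2^{n+1}$ and $s\force a\subseteq\dot A$. Take a maximal set $W_n$ of such
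pairs whose first coordinates are pairwise incompatible and whose second
coordinates are pairwise disjoint. Then $W_n$ is countable.

The first coordinates of $W_n$ are predense below $r$. Indeed, a condition below
$r$ incompatible with all of them would have an extension which forces into
$\dot A$ a set of size $k2^{n+1}$ lying above all the second coordinates. This
would contradict maximality.

Let $\bcal_n$ be the set of second coordinates of $W_n$. Then $r$ forces that
$\dot A$ includes a member of $\bcal_n$ for every $n$. Choose $\alpha$ with
$\bcal_n=\bcal^\alpha_n$ for all $n$. We have $\alpha\in I_\beta$ for all but
countably many $\beta$. For these $\beta$, taking $n=e_\beta(\alpha)$, we see
that $r$ forces $\dot A$ to include a member of $M_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:ch}]
Let $\vec M$ be given by Theorem \ref{tm:tight}. Its colouring proves (a).

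By Galvin \cite{Ga}, CH gives a graph $\Gamma$ on $\oo$ with the following
property. Every uncountable family of pairwise disjoint finite subsets of $\oo$
has two members between which all edges are present, and two members between
which no edge is present. Let $P$ and $Q$ consist of the finite partial functions
from $\oo$ to $\omega$ whose fibres are complete, respectively independent, in
$\Gamma$. Both posets have size $\oo$, and both are c.c.c.\ by the
$\Delta$-system lemma. They partition $\oo$ into countably many complete,
respectively independent, sets.

Put $M'_\beta=\{d\in M_\beta:[d]^2\subseteq\Gamma\}$, and let $f$ be the
colouring of this system. Independent sets are $f$-rainbow, so $Q$ is as
required. A c.c.c.\ extension of $V^P$ is a c.c.c.\ extension of $V$, and in it
every uncountable $A$ has an uncountable complete subset $A'$. For all but
countably many $\beta$ the set $A'$ includes a member of $M_\beta$, and this
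member belongs to $M'_\beta$. So $P$ is as required too.
\end{proof}

\section{Rich systems}

\begin{definition}
An \emph{$n$-pattern} is a matching $D\subseteq[n]^k$. Given a system $\vec M$,
a set $a\in[\oo]^n$ \emph{realizes $D$ at $\beta$} if $a[d]\in M_\beta$ for all
$d\in D$. The system is \emph{rich} if the following holds for all $n\ge1$:
whenever $D_0,\dots,D_{n-1}$ are $n$-patterns and
$a_0<a_1<\dots<a_\nu<\cdots$ $(\nu<\oo)$ are in $[\oo]^n$, there are $\nu<\mu$
such that $a_\nu$ realizes $D_l$ at $a_\mu(l)$ for every $l<n$.
\end{definition}

Recall that the \emph{stick principle} asserts the existence of $\oo$ infinite
countable sets such that every uncountable subset of $\oo$ includes one of them.

\begin{theorem}\label{tm:exist}
If $\nonM=\oo$, then there is a rich system whose colouring establishes
$\negsmall$. Rich systems also exist under the stick principle, and in every
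extension by one Cohen real.
\end{theorem}

The next two theorems are proved in ZFC.

\begin{theorem}\label{tm:Q}
If $f$ is the colouring of a rich system, then some c.c.c.\ poset partitions
$\oo$ into countably many $f$-rainbow sets.
\end{theorem}

\begin{theorem}\label{tm:P}
If $f$ is the colouring of a rich system, then some c.c.c.\ poset forces that
$f$ c.c.c.-indestructibly establishes $\negrel$.
\end{theorem}

Kojman, Rinot and Stepr\=ans \cite{KRS} obtained very strong colourings from
$\nonM=\oo$, and the first part of Theorem \ref{tm:exist} is close to their
result. We give a direct construction which covers all three hypotheses.

An \emph{$n$-task} is a sequence $t=\seq{t(i):i<\omega}$ such that each $t(i)$
is a finite family of pairwise disjoint $n$-element subsets of $\oo$, and for
every $m$ we have $|t(i)|\ge i^m$ for all large $i$. It \emph{lives on $\beta$}
if all these sets are subsets of $\beta$. It \emph{guesses} a family $\acal$ if
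$t(i)\subseteq\acal$ for infinitely many $i$. For a matching $M$ and an
$n$-pattern $D$ put
\[
t^{M,D}(i)=\{a\in t(i):a[d]\in M\text{ for all }d\in D\}.
\]

\begin{lemma}\label{lm:step}
Let $\scal$ be a countable set of tasks living on $\beta$. There is a matching
$M\subseteq[\beta]^k$ such that $t^{M,D}$ is a task whenever $t\in\scal$ is an
$n$-task and $D$ is an $n$-pattern.
\end{lemma}

\begin{proof}
We may assume $\scal\ne\emptyset$. List the relevant pairs as $\seq{t_j,D_j}$,
$j<\omega$, where $t_j$ is an $n_j$-task. Choose a non-decreasing unbounded
function $m:\omega\to\omega$ such that $m(i)\le i$ and
\[
n_j\le i\quad\text{and}\quad|t_j(i)|>i^{m(i)+3}\qquad\text{for all }j<m(i).
\]
At step $i$ we select, for each $j<m(i)$, exactly $i^{m(i)}$ members of $t_j(i)$.
We select them one at a time, each disjoint from all sets selected before. This
is possible because steps $1,\dots,i$ use at most $i^{m(i)+3}$ points
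altogether, and a point lies in at most one member of $t_j(i)$.

Let $M$ consist of the sets $a[d]$, where $a$ was selected for some $j$ and
$d\in D_j$. Then $|t_j^{M,D_j}(i)|\ge i^{m(i)}$ as soon as $m(i)>j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:exist}]
First we find tasks $t_\alpha$, $\alpha<\oo$, such that every uncountable family
of pairwise disjoint members of $[\oo]^n$, $n\ge1$, is guessed by some
$t_\alpha$.

For $\omega\le\gamma<\oo$ let $Y_{\gamma,n}$ be the space of $n$-tasks $t$ living
on $\gamma$ with $|t(i)|=2^i$ for all $i$. It is a product of countably infinite
discrete spaces, so it is homeomorphic to $\omega^\omega$. If
$\acal\subseteq[\gamma]^n$ is an infinite disjoint family, then the tasks
guessing $\acal$ form a dense $G_\delta$ subset of $Y_{\gamma,n}$.

If $\nonM=\oo$, take a non-meagre subset of size $\oo$ of each $Y_{\gamma,n}$.
Then even every infinite disjoint family is guessed. In an extension by one Cohen
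real, take in each $Y_{\gamma,n}$ a point generic over the ground model. This
suffices because every uncountable family of finite sets of ordinals has an
infinite subfamily in the ground model. Under the stick principle take, for each
$n$, $\oo$ infinite countable subsets of $[\oo]^n$ such that every uncountable
subset includes one of them. For each of these which is a disjoint family, fix a
task guessing it.

Next we define countable sets $\scal_\beta$ of tasks and matchings $M_\beta$ by
recursion. The set $\scal_\beta$ consists of
\begin{itemize}
\item the tasks $t_\alpha$, $\alpha<\beta$, which live on $\beta$;
\item the tasks $t$ and $t^{M_{\beta'},D}$, where $\beta'<\beta$,
$t\in\scal_{\beta'}$, and $D$ is a pattern of the appropriate size.
\end{itemize}
We obtain $M_\beta$ by applying Lemma \ref{lm:step} to $\scal_\beta$.

Let $t=t_\alpha$ be an $n$-task living on some $\gamma>\alpha$. Suppose that
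$\gamma\le\beta_0<\dots<\beta_{r-1}$ and that $D_0,\dots,D_{r-1}$ are
$n$-patterns. By induction on $r$, the sets
\[
\{a\in t(i):a\text{ realizes $D_l$ at $\beta_l$ for all }l<r\},\qquad i<\omega,
\]
form a task, which belongs to $\scal_\beta$ for all $\beta>\beta_{r-1}$. In
particular they are non-empty for large $i$. So if $t$ guesses $\acal$, then some
$a\in\acal\cap[\gamma]^n$ realizes $D_l$ at $\beta_l$ for all $l<r$.

To see that $\vec M$ is rich, apply this to $\acal=\{a_\nu:\nu<\oo\}$ and
$\beta_l=a_\mu(l)$, where $\min a_\mu\ge\gamma$. If $\nonM=\oo$ and
$A\subseteq\oo$ is infinite, apply it to an infinite matching
$\acal\subseteq[A]^k$, with $r=1$ and $D_0=\{\{0,\dots,k-1\}\}$. It follows that
$A$ includes a member of $M_\beta$ for all large $\beta$. Hence the colouring
establishes $\negsmall$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:Q}]
Let $Q$ be the poset of finite partial functions from $\oo$ to $\omega$ with
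$f$-rainbow fibres. It adds the required partition, so we only have to check the
c.c.c. We use the padding argument of \cite{So}.

Let $q_\nu\in Q$ for $\nu<\oo$. We may assume that the domains form a
$\Delta$-system with root $x$, that the conditions agree on $x$, and that the sets
$y_\nu=\dom q_\nu\setminus x$ are non-empty. Enlarge each $\xi\in y_\nu$ to a
$k$-element set $d_{\nu,\xi}$ by adding points above $y_\nu$, using different
points for different $\xi$. Put $a_\nu=\bigcup_{\xi\in y_\nu}d_{\nu,\xi}$.
After thinning out, $x<a_\nu<a_\mu$ for $\nu<\mu$, and the sets $d_{\nu,\xi}$
occupy the same positions in each $a_\nu$. By richness there are $\nu<\mu$ such
that $d_{\nu,\xi}\in M_\beta$ for all $\xi\in y_\nu$ and $\beta\in y_\mu$.

Suppose that a fibre of $q_\nu\cup q_\mu$ is not rainbow. Then it contains some
$\beta$ and two different points $\xi,\eta$ of a set $d\in M_\beta$. These three
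points do not all lie in $\dom q_\nu$, so $\beta\in y_\mu$. They do not all lie
in $\dom q_\mu$, so we may assume $\xi\in y_\nu$. Then $d=d_{\nu,\xi}$. But this
set meets $\dom q_\nu\cup\dom q_\mu$ only in $\xi$, a contradiction.
\end{proof}

The poset in Theorem \ref{tm:P} will add an uncountable antichain to every poset
which threatens the colouring. This idea goes back to Abraham and
Todor\v cevi\'c \cite{AT}, and \cite{So} carries it out by an iteration which
needs $2^\oo=\omega_2$. We use a product instead, indexed by the following
variant of a theorem of Balcar and Simon \cite{BS} on the non-distributivity of
$\mathcal P(\oo)/[\oo]^{\le\omega}$.

\begin{lemma}\label{lm:matrix}
There are a set $I$ and, for $i\in I$, sets $S_i\subseteq\oo$, clubs
$C_i\subseteq\oo$ and numbers $n_i<\omega$ such that:
\begin{enumerate}[(1)]
\item if $i\ne i'$ and $n_i=n_{i'}$, then $S_i\cap S_{i'}$ is countable;
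\item if $B\subseteq\oo$ is uncountable, $E\subseteq\oo$ is a club and
$I_0\in[I]^{\le\oo}$, then there is $i\in I\setminus I_0$ such that $B\cap S_i$
and $E\setminus C_i$ are uncountable.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a strictly $\subseteq^*$-decreasing sequence $\seq{K_j:j<\lambda}$ of clubs
for as long as possible. Then no uncountable set $X$ satisfies
$X\subseteq^*K_j$ for all $j$, since otherwise the second derived set of $X$
would continue the sequence. Taking diagonal intersections, we see that
$\operatorname{cf}\lambda>\oo$.

Say that an uncountable set $A$ has \emph{rank} $j$ if $A\cap K_j=\emptyset$ and
$A\subseteq^*K_{j'}$ for all $j'<j$. Every uncountable $X$ has a subset with a
rank, namely $X\setminus K_j$ for the least $j$ for which this set is
uncountable. Let $\acal$ be a maximal family of sets which have ranks and have
pairwise countable intersections. Then every uncountable subset of $\oo$ has
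uncountable intersection with some member of $\acal$.

For $A\in\acal$ let $\varphi_A(\zeta)=\max(A\cap(\zeta+1))$ whenever this maximum
exists. The partial function $\varphi_A$ is countable-to-one. Put
$I=\acal\times\omega$. For $i=\seq{A,n}$ let $n_i=n$, let $C_i$ be the closure of
$A$, and let
\[
S_i=\{\zeta\in\dom\varphi_A:e_\zeta(\varphi_A(\zeta))=n\}.
\]
If $\zeta\in S_{\seq{A,n}}\cap S_{\seq{A',n}}$, then
$\varphi_A(\zeta)=\varphi_{A'}(\zeta)\in A\cap A'$. This gives (1).

For (2), choose $j<\lambda$ above the ranks of all sets occurring in $I_0$, and so
large that $E\setminus K_j$ is uncountable. The set
\[
X=\{\max(K_j\cap(\zeta+1)):\zeta\in B,\ \zeta\ge\min K_j\}
\]
is an uncountable subset of $K_j$. Take $A\in\acal$ with $A\cap X$ uncountable.
The rank of $A$ must exceed $j$. So $A$ does not occur in $I_0$, and
$A\subseteq^*K_j$. Hence $\overline A\subseteq^*K_j$, and
$E\setminus\overline A$ is uncountable.

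Fix $\varepsilon<\oo$ with $A\setminus\varepsilon\subseteq K_j$. If $\zeta\in B$
and $\delta=\max(K_j\cap(\zeta+1))$ lies in $A\setminus\varepsilon$, then
$\varphi_A(\zeta)=\delta$. So $B\cap\dom\varphi_A$ is uncountable, and therefore
$B\cap S_{\seq{A,n}}$ is uncountable for some $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:P}]
Fix the objects given by Lemma \ref{lm:matrix}. An \emph{$i$-block} is a set
$a\subseteq\oo$ of size $k2^{n_i+1}$ such that
$C_i\cap[\min a,\max a]=\emptyset$. An \emph{entry} with \emph{index} $i$ is a
pair $\seq{i,x}$, where $x$ is an $i$-block or $x=\{\zeta\}$ for some
$\zeta\in S_i$. Let $P$ consist of the finite sets $p$ of entries such that
\begin{enumerate}[(P1)]
\item if $\seq{i,a},\seq{i,a'}\in p$ for different blocks $a,a'$, then
$a\cap a'=\emptyset$;
\item if $\seq{i,a},\seq{i,\{\zeta\}}\in p$, where $a$ is a block and
$\max a<\zeta$, then $a$ includes a member of $M_\zeta$.
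\end{enumerate}
The order is reverse inclusion.

\medskip\noindent{\bf Claim 1.} \emph{$P$ is c.c.c.}

Let $p_\nu\in P$ for $\nu<\oo$. We may assume that their sets of indices form a
$\Delta$-system with root $J$. Both (P1) and (P2) concern two entries with the
same index, so we may discard all entries with index outside $J$. Thinning out
again, we may assume that the $p_\nu$ form a $\Delta$-system with root $p$, and
that $p_\nu\ne p$. Put
\[
u_\nu=\bigcup\{x:\seq{i,x}\in p_\nu\setminus p\text{ for some }i\}.
\]
Each $C_i$ is unbounded, so for every $\varepsilon<\oo$ only countably many
entries $\seq{i,x}$ with $i\in J$ have $\min x<\varepsilon$. Hence we may assume
that
\begin{itemize}
\item $u_\nu<u_\mu$ for $\nu<\mu$, and every $u_\nu$ lies above the ordinals
occurring in $p$;
\item every $u_\nu$ lies above $S_i\cap S_{i'}$ whenever $i,i'\in J$ are different
and $n_i=n_{i'}$;
\item all $u_\nu$ have the same size $n$, and the increasing bijection
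$u_\nu\to u_\mu$ carries $p_\nu\setminus p$ to $p_\mu\setminus p$.
\end{itemize}
For $l<n$ put $J_l=\{i:\seq{i,\{u_\nu(l)\}}\in p_\nu\}$. For $i\in J$ let
$\bcal^i$ be the set of those $b\subseteq n$ for which $u_\nu[b]$ is a block and
$\seq{i,u_\nu[b]}\in p_\nu$. These sets do not depend on $\nu$. The numbers $n_i$,
$i\in J_l$, are pairwise different, and each $\bcal^i$ is a disjoint family by
(P1). So Lemma \ref{lm:hall} gives an $n$-pattern $D_l$ such that every member of
$\bigcup_{i\in J_l}\bcal^i$ includes a member of $D_l$.

By richness there are $\nu<\mu$ such that $u_\nu$ realizes $D_l$ at $u_\mu(l)$
for all $l<n$. To see that $p_\nu\cup p_\mu\in P$, it suffices to consider one
entry from $p_\nu\setminus p$ and one from $p_\mu\setminus p$. Clause (P1) holds
as $u_\nu\cap u_\mu=\emptyset$. In (P2) we must have $a=u_\nu[b]$ and
$\zeta=u_\mu(l)$, with $i\in J_l$ and $b\in\bcal^i$. Then $a$ includes a member of
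$M_\zeta$ by the choice of $D_l$.

\medskip\noindent{\bf Claim 2.} \emph{If $\dot R$ is a $P$-name for a c.c.c.\
poset, then $P*\dot R$ forces that $f$ establishes $\negrel$.}

Let $w\in P*\dot R$ force that $\dot A,\dot B\subseteq\oo$ are uncountable. As
$P*\dot R$ is c.c.c., there is a club $E\in V$ such that $w$ forces every point
of $E$ to be a limit point of $\dot A$. Let $B$ be the uncountable set of those
$\zeta$ which some extension of $w$ forces into $\dot B$.

For $\zeta<\oo$ and a finite $a\subseteq\oo$ choose, if there is one, a condition
$\seq{p_{\zeta,a},\dot r_{\zeta,a}}\le w$ which forces $\zeta\in\dot B$ and
$a\subseteq\dot A$. Let $I_0$ be the set of indices occurring in the conditions
$p_{\zeta,a}$. Then $|I_0|\le\oo$. Take $i\in I\setminus I_0$ such that
$B\cap S_i$ and $E\setminus C_i$ are uncountable.

Let $\zeta\in B\cap S_i$. Choose $\delta\in E\setminus C_i$ above $\zeta$, and
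then $\varepsilon\in(\zeta,\delta)$ with
$C_i\cap[\varepsilon,\delta]=\emptyset$. Since $w$ forces that
$\dot A\cap[\varepsilon,\delta)$ is infinite, there is an $i$-block
$a_\zeta\subseteq[\varepsilon,\delta)$ for which $p_{\zeta,a_\zeta}$ is defined.
Because $i\notin I_0$ and $\zeta<\min a_\zeta$, the pair
\[
w_\zeta=\bigl\langle p_{\zeta,a_\zeta}\cup
\{\seq{i,\{\zeta\}},\seq{i,a_\zeta}\},\ \dot r_{\zeta,a_\zeta}\bigr\rangle
\]
is a condition.

Pass to an uncountable subset of $B\cap S_i$ on which $\zeta<\zeta'$ implies
$\max a_\zeta<\zeta'$. By the c.c.c.\ it contains $\zeta<\zeta'$ such that
$w_\zeta$ and $w_{\zeta'}$ have a common extension. By (P2), $a_\zeta$ includes
some $d\in M_{\zeta'}$. The common extension forces $d\subseteq\dot A$ and
$\zeta'\in\dot B$. This proves the claim and the theorem.
\end{proof}

It remains to show that $\nonM=\oo$ is necessary in Theorem \ref{tm:main}. A
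connection between $\nonM$ and rainbow sets on $\omega$ was found by Palumbo
\cite{Pa}. We use Bartoszy\'nski's characterization of $\nonM$ in the following
form (see \cite[Section 2.4]{BJ}).

\begin{qtheorem}
Let $Z$ be countable, $h:Z\to\omega$ and $\kappa<\nonM$. For $\beta<\kappa$ and
$s\in Z$ let $F_\beta(s)\subseteq\omega$ have size at most $h(s)$. Then there is
$g:Z\to\omega$ such that, for each $\beta$, we have $g(s)\notin F_\beta(s)$ for all
but finitely many $s$.
\end{qtheorem}

\begin{obs}\label{obs:thin}
If $f$ is $k$-bounded, then every uncountable $B\subseteq\oo$ has an uncountable
subset $B'$ such that the sets $\{f(\xi,\beta):\xi<\beta\}$, $\beta\in B'$, are
pairwise disjoint.
\end{obs}

Indeed, each of these sets is countable, so it meets only countably many others.

\begin{proposition}\label{pr:conv}
If $\nonM>\oo$, then $\oo\rightarrow^*[(\omega;\oo)]_\kb$.
\end{proposition}

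\begin{proof}
Let $f$ be $k$-bounded. For $\omega\le\beta<\oo$ and $s\in\omega^{<\omega}$ put
\[
F_\beta(s)=\{n<\omega:f(n,\beta)=f(m,\beta)\text{ for some }m\in\ran s\}.
\]
Then $\ran s\subseteq F_\beta(s)$ and $|F_\beta(s)|\le k|s|$. Take $g$ as above,
and let $x_n=g(\seq{x_0,\dots,x_{n-1}})$. There are $n^*$ and an uncountable $B$
such that $x_n\notin F_\beta(\seq{x_0,\dots,x_{n-1}})$ for all $n\ge n^*$ and
$\beta\in B$. So $A=\{x_n:n\ge n^*\}$ is infinite, and $f(\cdot,\beta)$ is
one-to-one on $A$ for $\beta\in B$. With $B'$ as in Observation \ref{obs:thin},
$f$ is one-to-one on $[A;B']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Theorems \ref{tm:exist}, \ref{tm:Q} and \ref{tm:P} show that (1) implies (3).
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{pr:conv}.
\end{proof}

The same three theorems give:

\begin{corollary}\label{cor:cohen}
Ambivalent $k$-bounded colourings exist under the stick principle, and in every
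extension by one Cohen real. In particular, every model of ZFC has a c.c.c.\
extension in which Martin's Axiom, $\neg$CH and $\negrel$ hold.
\end{corollary}

\begin{remark}\label{rm:gz}
Following \cite{To}, Garti and Zhang \cite[Lemma 2.16]{GZ} obtain from a
$2$-Mahlo cardinal a model in which every $k$-bounded colouring acquires an
uncountable rainbow set in some c.c.c.\ extension. Their forcing is a mixed
support iteration of Cohen forcing and collapses, and its direct extension order
is $\sigma$-closed. By \cite[Claim 2.17]{GZ}, all reals of the model therefore lie
in the extension by the Cohen coordinates. So $\nonM=\oo$ holds there. Thus,
relative to that large cardinal, $\nonM=\oo$ does not suffice for Theorem
\ref{tm:ch}(a), and the poset $P$ cannot be omitted from Theorem \ref{tm:main}.
\end{remark}

\section{Rainbow sets and Cicho\'n's diagram}

To prove Theorem \ref{tm:sharp} we must add uncountable rainbow sets without
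adding unbounded reals. Our poset combines trees of rapidly growing width, as in
the forcing $\mathbf{PT}_{f,g}$ of \cite[Section 7.3]{BJ}, with Jensen's fast club,
which was used for rainbow sets in \cite{To}.

For a finite sequence $\tau$ of ordinals, let $\tau|\delta$ be the sequence
obtained by deleting the entries $\ge\delta$. A set is \emph{$C$-separated} if
$C\cap(\xi,\eta]\ne\emptyset$ for any two of its elements $\xi<\eta$.

\begin{definition}
The poset $\TT$ consists of the triples $p=\seq{r_p,T_p,C_p}$ such that
\begin{enumerate}[(i)]
\item $C_p\subseteq\oo$ is a club, whose minimum we denote by $\delta_p$;
\item $r_p$, the \emph{root} of $p$, is a finite subset of $\delta_p$;
\item $T_p$ is a non-empty, finitely branching tree of finite one-to-one sequences
from $\delta_p\setminus r_p$, with no maximal nodes;
\item for each $m$, all but finitely many $\sigma\in T_p$ are \emph{$m$-wide},
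that is, have at least $\|\sigma\|^m$ immediate successors, where
$\|\sigma\|=|r_p|+|\sigma|+2$.
\end{enumerate}
We call $p$ \emph{$m$-wide} if all its nodes are. For $\sigma\in T_p$ put
\[
p[\sigma]=\seq{r_p\cup\ran\sigma,\ \{\tau:\sigma\cat\tau\in T_p\},\ C_p}.
\]
Let $q\le_0p$ iff
\begin{enumerate}[(a)]
\item $C_q\subseteq C_p$ and $r_q\cap\delta_p=r_p$;
\item $\tau\mapsto\tau|\delta_p$ is a finite-to-one map from $T_q$ into $T_p$;
\item $(r_q\cup\ran\tau)\setminus\delta_p$ is $C_p$-separated for each
$\tau\in T_q$.
\end{enumerate}
Let $q\le p$ iff $q\le_0p[\sigma]$ for some $\sigma\in T_p$.
\end{definition}

The relation $\le_0$ is transitive; for (c), note that $q\le_0p$ implies
$\delta_q\in C_p$. Also $q\le_0p$ implies
$q[\tau]\le_0p[\tau|\delta_p]$. So $\le$ is a preorder. We will use the following
facts without comment.
\begin{itemize}
\item For each $\ell$ the finite set $\{p[\sigma]:|\sigma|=\ell\}$ is predense
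below $p$. This follows from (b).
\item For each $m$, $p[\sigma]$ is $m$-wide for all long enough $\sigma$.
\item Shrinking $C_p$ gives a $\le_0$-extension. So does passing to a subtree in
which each node keeps at least half of its immediate successors. In the latter
case $(m+1)$-wide nodes remain $m$-wide.
\end{itemize}

Let $\dot X$ name the union of the roots of the conditions in the generic filter.

\begin{lemma}\label{lm:weight}
$\TT$ forces that $\dot X$ is unbounded in $\omega_1^V$. Suppose that $\beta<\oo$,
$K<\omega$, and $w:[\beta]^2\to[0,1]$ satisfies $\sum_{\eta\neq\xi}w(\xi,\eta)\le K$
for all $\xi$. Then $\TT$ forces that the sum of $w$ over $[\dot X\cap\beta]^2$ is
finite.
\end{lemma}

\begin{proof}
For $\xi\ge\delta_p$ the triple
$\seq{r_p\cup\{\xi\},T_p,C_p\setminus(\xi+1)}$ is a condition extending $p$. This
gives the first statement.

Extend $w$ by zero to $[\oo]^2$. Given $p$, we may assume that $\delta_p\ge\beta$,
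that $p$ is $4$-wide and that $|r_p|\ge2K$. Call an immediate successor
$\sigma\cat\seq\xi$ of $\sigma\in T_p$ \emph{heavy} if
\[
\sum\{w(\xi,\eta):\eta\in r_p\cup\ran\sigma\}>\|\sigma\|^{-2}.
\]
At most $K\|\sigma\|^3\le\|\sigma\|^4/2$ successors of $\sigma$ are heavy.
Removing all heavy nodes and their extensions, we get a condition $q\le p$. The
sums of $w$ over the sets $[r_p\cup\ran\sigma]^2$, $\sigma\in T_q$, are bounded,
as $\sum n^{-2}$ converges. Finally, $q$ forces that each finite subset of
$\dot X\cap\beta$ is included in $r_p\cup\ran\sigma$ for some $\sigma\in T_q$.
\end{proof}

Let $r$ and $F$ be disjoint finite sets with $|F|\ge(|r|+2)^m$. For $\xi\in F$ let
$q^\xi$ be an $m$-wide condition with root $r\cup\{\xi\}$. The
\emph{$m$-amalgam} of these conditions is the $m$-wide condition
\[
q=\Bigl\langle r,\ \{\emptyset\}\cup
\{\seq\xi\cat\tau:\xi\in F,\ \tau\in T_{q^\xi}\},\
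\bigcap_{\xi\in F}C_{q^\xi}\Bigr\rangle .
\]
Note that $q[\seq\xi]\le_0q^\xi$.

\begin{lemma}\label{lm:pure}
Let $p$ be $(m+1)$-wide. Let $\gcal$ be a set of $m$-wide conditions which is dense
below $p$ and closed under $m$-amalgams. Then there is $q\in\gcal$ with
$q\le_0p$ and $r_q=r_p$.
\end{lemma}

\begin{proof}
Let $\sigma\in T_p$ and let $t\subseteq\oo\setminus\delta_p$ be finite. Call
$\seq{\sigma,t}$ \emph{good} if some $q\in\gcal$ satisfies $q\le_0p[\sigma]$ and
$r_q=r_p\cup\ran\sigma\cup t$, and \emph{bad} otherwise. By forming amalgams of
witnesses we see:
\begin{enumerate}[(1)]
\item if $\seq{\sigma,t}$ is bad, then $\seq{\sigma,t\cup\{\xi\}}$ is good for only
finitely many $\xi\ge\delta_p$;
\item if $\seq{\sigma,\emptyset}$ is bad, then $\seq{\sigma',\emptyset}$ is good
for fewer than $\|\sigma\|^m$ immediate successors $\sigma'$ of $\sigma$, hence for
fewer than half of them.
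\end{enumerate}

Suppose that $\seq{\emptyset,\emptyset}$ is bad. Let $T'$ consist of those
$\sigma\in T_p$ such that $\seq{\sigma\restriction\ell,\emptyset}$ is bad for all
$\ell\le|\sigma|$. By (1) there is a club $C'\subseteq C_p$ with the following
property: if $\gamma\in C'$, $t\subseteq\gamma$ and $\seq{\sigma,t}$ is bad, then
$\seq{\sigma,t\cup\{\xi\}}$ is bad for all $\xi\ge\gamma$. By (2),
$p'=\seq{r_p,T',C'}$ is a condition, and $p'\le_0p$.

Take $q\in\gcal$ and $\sigma\in T'$ with $q\le_0p'[\sigma]$. Then
$r_q=r_p\cup\ran\sigma\cup t$, where $t\subseteq\oo\setminus\min C'$ is
$C'$-separated. Starting from $\seq{\sigma,\emptyset}$ and adding the elements of
$t$ in increasing order, we see that $\seq{\sigma,t}$ is bad. But
$q\le_0p[\sigma]$ witnesses that it is good, a contradiction.
\end{proof}

Say that $q$ \emph{reads} a dense open set $D$ if $q[\tau]\in D$ for all long enough
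$\tau\in T_q$. By (b), this property passes to all extensions of $q$. The $m$-wide
conditions which read $D$ form a dense set closed under $m$-amalgams, so Lemma
\ref{lm:pure} applies to them.

We now describe a \emph{fusion} starting from $p^0=p$. Suppose that
$p^n\le_0\dots\le_0p^0$ are given. Choose $\ell_n$, larger than all earlier
$\ell_j$, such that for every $\sigma\in T_{p^n}$ of length $\ell_n$
\begin{itemize}
\item $p^n[\sigma]$ is $(n+1)$-wide;
\item $\sigma$ has at least $n$ entries below $\delta_{p^j}$, for each $j\le n$.
\end{itemize}
For each such $\sigma$ choose an $n$-wide $q^\sigma\le_0p^n[\sigma]$ with the same
root as $p^n[\sigma]$. Obtain $p^{n+1}$ from $p^n$ by replacing the tree above each
$\sigma$ by $T_{q^\sigma}$, and the club by $\bigcap_\sigma C_{q^\sigma}$. Then
$p^{n+1}\le_0p^n$ and $p^{n+1}[\sigma]\le_0q^\sigma$.

Let $T$ be the tree which agrees with $T_{p^n}$ up to level $\ell_n$ for every
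$n$, and put $p^\omega=\seq{r_p,T,\bigcap_nC_{p^n}}$. The nodes of $T$ with length
in $[\ell_n,\ell_{n+1})$ are $n$-wide, so $p^\omega\in\TT$. Moreover
$p^\omega\le_0p^j$ for every $j$. Indeed, each node of $T$ lies in $T_{p^n}$ for
large $n$, and the second requirement on $\ell_n$ makes the map in (b)
finite-to-one. In particular, for each $n$ the conditions $q^\sigma$ chosen at step
$n$ are predense below $p^\omega$.

\begin{lemma}\label{lm:proper}
$\TT$ is proper and $\omega^\omega$-bounding, and it has the $\aleph_2$-p.i.c.
For any countably many dense open sets, the conditions reading all of them are
dense.
\end{lemma}

\begin{proof}
Let $N\prec H(\theta)$ be countable, with $\theta$ large and $p,\TT\in N$. List the
dense open sets in $N$ as $D_n$, $n<\omega$. Carry out a fusion in which each
$q^\sigma$ of step $n$ belongs to $N$ and reads $D_n$; this is possible by Lemma
\ref{lm:pure} and elementarity. Then $p^\omega$ reads every $D_n$, and for each $n$
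a finite subset of $D_n\cap N$ is predense below $p^\omega$. This proves everything
except the p.i.c.

For the $\aleph_2$-p.i.c.\ (see \cite[Chapter VIII, \S2]{Sh}) it suffices to prove
the following. If $h:N\to N'$ is an isomorphism onto another such model and
$h(\TT)=\TT$, then some $(N,\TT)$-generic $q\le p,h(p)$ forces that
$s\in\dot G\leftrightarrow h(s)\in\dot G$ for all $s\in\TT\cap N$.

Put $\delta=N\cap\oo=N'\cap\oo$. The map $h$ fixes hereditarily countable sets.
So $s$ and $h(s)$ have the same root and the same tree, and their clubs agree below
$\delta$. Let $C^*$ be the intersection of all clubs of $\oo$ lying in $N\cup N'$.
Then $\min C^*=\delta$, and $q=\seq{r_p,T_{p^\omega},C^*}\le_0p^\omega$.

Let $q'\le q$ and $s\in\TT\cap N$. Then
$C_{q'}\subseteq C^*\subseteq C_s\cap C_{h(s)}$. In any set
$r_{q'}\cup\ran\tau$, $\tau\in T_{q'}$, two points $\xi<\eta$ with
$\eta\ge\delta$ are separated by $C^*$. Two points below $\delta$ are separated by
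$C_s$ iff they are separated by $C_{h(s)}$. Hence $q'\le s$ iff $q'\le h(s)$, and
$q$ is as required.
\end{proof}

We will use the game characterization of selective ultrafilters (see
\cite[Section 4.5]{BJ}). In round $n$, player I plays $A_n\in U$ and player II
picks $x_n\in A_n$. If $U$ is selective, then against every strategy of I there is
a play with $\{x_n:n<\omega\}\in U$.

\begin{lemma}\label{lm:ultra}
Every selective ultrafilter $U$ on $\omega$ generates an ultrafilter in $V^\TT$.
\end{lemma}

\begin{proof}
Let $p\in\TT$ and let $\dot z$ name a function from $\omega$ to $2$. By Lemma
\ref{lm:proper} we may assume that, for each $x<\omega$, $p$ reads the set of
conditions deciding $\dot z(x)$. For $\epsilon<2$ let $\gcal_{\epsilon,m}$ be the
set of $m$-wide conditions $q$ such that, for $U$-almost all $x$,
\begin{equation}\tag{$*$}
\text{some $m$-wide condition $\seq{r_q,T',C_q}$ with $T'\subseteq T_q$ forces
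$\dot z(x)=\epsilon$.}
\end{equation}
These sets decrease as $m$ grows. Each $\gcal_{\epsilon,m}$ is closed under
$m$-amalgams, since the finitely many witnessing subtrees can be joined.

Every $(m+1)$-wide $q\le p$ belongs to $\gcal_{0,m}\cup\gcal_{1,m}$. To see this,
fix $x$, and take $\ell$ such that $q[\tau]$ decides $\dot z(x)$ whenever
$|\tau|=\ell$. Label these nodes by the decided values. Going downwards, give each
shorter node a label shared by at least half of its immediate successors. Keep the
nodes all of whose initial segments of length at most $\ell$ have the same label
as $\emptyset$. They form a subtree witnessing $(*)$ for that label. One of the two
labels occurs for $U$-almost all $x$.

It follows that there are $\epsilon<2$ and $p'\le p$ such that
$\gcal_{\epsilon,m}$ is dense below $p'$ for every $m$. Indeed, if $\epsilon=1$ and
$p'=p$ do not work, take $p'\le p$ and $m_0$ such that $p'$ has no extension in
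$\gcal_{1,m_0}$. For $m\ge m_0$, all $(m+1)$-wide extensions of $p'$ then lie in
$\gcal_{0,m}$.

Let player I carry out a fusion from $p'$. At step $n$, for each $\sigma$ of length
$\ell_n$, Lemma \ref{lm:pure} gives $\bar q^\sigma\in\gcal_{\epsilon,n}$ such that
$\bar q^\sigma\le_0p^n[\sigma]$, with the same root. Player I plays the set
$A_n\in U$ of those $x$ for which $(*)$, with $m=n$, holds for all the
$\bar q^\sigma$. When II has picked $x_n$, player I lets $q^\sigma$ be the
corresponding witness.

Some play has $\{x_n:n<\omega\}\in U$. The resulting $p^\omega\le p$ forces that
$\dot z$ is constant on this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
Assume CH, and fix a selective ultrafilter $U$. Let $V_1$ be obtained by the
countable support iteration of $\TT$ of length $\omega_2$. We use the following
preservation theorems for countable support iterations.
\begin{itemize}
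\item An iteration of proper $\omega^\omega$-bounding posets is proper and
$\omega^\omega$-bounding \cite[Chapters III and V]{Sh}.
\item Under CH, an iteration of length $\omega_2$ of posets with the
$\aleph_2$-p.i.c.\ has the $\aleph_2$-c.c.\ \cite[Chapter VIII, \S2]{Sh}.
\item If a P-point generates an ultrafilter at all stages before a limit stage of
an iteration of proper posets, then it does so at that limit stage \cite{BlSh}.
\end{itemize}
By the first, $\mathfrak d=\oo$ in $V_1$. By the first two, every subset of $\oo$ in
$V_1$ appears at an intermediate stage.

If $U$ generates an ultrafilter in a proper $\omega^\omega$-bounding extension,
then this ultrafilter is a P-point and a Q-point, so it is selective. Hence, by
Lemma \ref{lm:ultra} and induction, $U$ generates an ultrafilter in $V_1$. The
$\oo$ null sets $\{z\in2^\omega:z\text{ is constant on }A\}$, $A\in U$, therefore
cover $2^\omega$. Thus $\covN=\oo$ in $V_1$.

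Let $V_2$ be the extension of $V_1$ by the measure algebra of $2^\oo$. Then
$\mathfrak d=\nonN=\oo$ in $V_2$.

We prove $\posrel$ in both models at once. Work in $V_1$, and let
$\seq{\mathbb B,\mu}$ be either the trivial measure algebra or that of $2^\oo$. Let
$\dot f$ be a $\mathbb B$-name for a $k$-bounded colouring. For different
$\xi,\eta<\beta$ put
\[
w_\beta(\xi,\eta)=\mu\bigl([\![\dot f(\xi,\beta)=\dot f(\eta,\beta)]\!]\bigr).
\]
Then $\sum_{\eta\ne\xi}w_\beta(\xi,\eta)\le k$. The sequence
$\seq{w_\beta:\beta<\oo}$ lies in an intermediate model. By Lemma \ref{lm:weight},
the next step of the iteration adds an uncountable $X\subseteq\oo$ such that each
$w_\beta$ has finite sum over $[X\cap\beta]^2$.

Now pass to the $\mathbb B$-extension. By the Borel--Cantelli lemma, for each
$\beta$ only finitely many $\{\xi,\eta\}\in[X\cap\beta]^2$ satisfy
$f(\xi,\beta)=f(\eta,\beta)$. Let $F(\beta)$ be the union of these pairs. The set
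mapping $F$ has finite values, so it has an uncountable free set $B\subseteq X$.
For $\beta\in B$ the function $f(\cdot,\beta)$ is one-to-one on $B\cap\beta$. The
set $B'$ given by Observation \ref{obs:thin} is then an uncountable $f$-rainbow
set.
\end{proof}

\end{document}
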